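\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\WF}{\mathrm{WF}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\LARGE Quantum Tachyon Dynamics without a Cut--off}\\[7mm]
Abstract
\end{center}

A local Lagrangian for charged tachyons is constructed which is exactly Poincar\'e and gauge invariant, and whose particle states have positive norm. The tachyons have one mass $M$ and helicities $\pm j,\pm(j+1),\dots$, for any $j=1,\frac32,2,\dots$ Tree amplitudes with any number of photons are shown to be finite at generic momenta and to obey the Ward identity. The lowest order rate of photon emission, which needs a frame dependent cut--off in the theory of Fried and Gabellini, here converges and is found in closed form.

A converse is also proved. For any covariant coupling of an elementary tachyon of positive norm to the photon, a finite rate requires a discrete series spin $j\ge1$, and a finite energy loss requires $j\ge\frac32$. The Lagrangian realizes every allowed case. An Ehrenfest theorem with radiation reaction is derived and solved. The theory contains energies of both signs and is not micro--causal, and loop corrections are not treated.

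\section{Introduction}

A charged particle faster than light radiates in empty space, and a theory of charged tachyons must be able to say how much. Fried and Gabellini \cite{FG} proposed such a theory, Quantum Tachyon Dynamics (QTD), with dark matter and cosmic rays in view. They replace $m$ by $iM$ in the Dirac Lagrangian. This requires an indefinite metric, and their propagator contains a factor $\theta(|\vec p\,|-M)$ which breaks Lorentz invariance. Their emission probability per unit time, $\alpha M^2/|\vec p\,|$, comes from a linearly divergent integral, cut off at the tachyon's energy.

These difficulties have persisted. Other treatments of spinor tachyons use an indefinite metric \cite{indef} or a preferred frame \cite{Rem}. Scalar tachyons can be quantized covariantly if both signs of the energy are kept \cite{AS}; a recent proposal doubles the Hilbert space instead \cite{Pac}, and has been disputed \cite{Jod}. But the invariant phase space of a tachyon is infinite \cite{Mro}, and Jones observed long ago that the cut--off at the tachyon's energy is not invariant \cite{Jones}. He obtained a finite classical energy loss by assuming an extended charge. Faingol'd argued that a radiating tachyon must carry a vector besides its velocity \cite{Fai}. Closest to the present work is that of Perepelitsa \cite{Per}, who proposed that tachyons belong to the discrete series of their little group and are string--like. His energy loss is computed classically, with an assumed charge profile and a cut--off in a preferred frame. We know of no earlier Lagrangian which yields a finite, invariant emission rate between states of positive norm.

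This paper gives one. Its field has infinitely many components, and we prove that infinitely many spin states are unavoidable. By the classification of Wigner and Bargmann \cite{Wig,Barg}, the spin of a tachyon is an irreducible unitary representation of $SL(2,\mathbb R)$. The possibilities are the trivial representation, the principal and complementary series, and the representations $D_j^\pm$ with helicities $\pm j,\pm(j+1),\dots$, for $j=\frac12,1,\frac32,\dots$ The main result, which refers to lowest order in $\alpha$, is as follows.

\medskip
{\it A tachyon admits a non zero, covariant coupling to real photons with a finite emission rate if and only if its spin is $D_j^\pm$ with $j\ge1$. It admits one with a finite energy loss if and only if its spin is $D_j^\pm$ with $j\ge\frac32$. In all these cases the local, gauge invariant Lagrangian (\ref{L}) supplies such a coupling, with rate (\ref{rate}) and energy loss (\ref{Ehr}).}
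\medskip

Several ingredients are old. Spacelike solutions of infinite component equations go back to Majorana, and vector operators between Lorentz representations to Gel'fand and Yaglom \cite{Maj}. The discrete series is known to occur in the restriction of unitary Lorentz representations \cite{ST}, and actions exist for tachyons of continuous spin \cite{Riv}. The quantization used below is that of Arons and Sudarshan \cite{AS}.

Section 2 defines the theory and finds its particle content. Section 3 constructs the tree amplitudes, and Section 4 the emission rate. The converse is proved in Section 5, and the Ehrenfest theorem in Section 6. A Summary follows, and an Appendix evaluates the integrals.

\section{Discrete Series QTD as a QFT}

We use the metric $(-,+,+,+)$, with $\hbar=c=1$ and $\alpha=e^2/4\pi$. Fix $j\in\{1,\frac32,2,\dots\}$ and a real number $\rho$, and put $\beta=j-1+i\rho$. Let ${\cal H}_j$ be the space of functions of a non zero spinor $\xi\in\mathbb C^2$ such that
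\begin{equation}\label{hom}
f(c\,\xi)=c^{-2j}|c|^{2\beta}f(\xi),\qquad \|f\|^2=\int dr\,dy\,|f(z,1)|^2<\infty,\qquad z=r+iy .
\end{equation}
These are sections of a line bundle over the Riemann sphere $\Sigma$. The action $f(\xi)\to f(g^{-1}\xi)$ is a unitary principal series representation of $SL(2,\mathbb C)$ \cite{GGV}.

Let $n^\mu(\xi)$ be the four hermitian forms with
$$n^\mu(z,1)=\bigl(\tfrac12(|z|^2+1),\ \tfrac12(|z|^2-1),\ r,\ y\bigr).$$
They form a null vector, and $n(g\xi)=\Lambda(g)n(\xi)$ defines the Lorentz transformation $\Lambda(g)$. With $\bar\partial_A=\partial/\partial\bar\xi_A$, set
\begin{equation}\label{Q}
Q^\mu f=2\,(\bar\partial_2n^\mu\,\bar\partial_1f-\bar\partial_1n^\mu\,\bar\partial_2f)
=2\,(n^\mu\,\partial_{\bar z}f-\beta f\,\partial_{\bar z}n^\mu).
\end{equation}
The second form holds at $\xi=(z,1)$, by Euler's relation. The first is a determinant, and shows that $Q^\mu$ is a four--vector operator. It also shows that $Q^\mu f$ has the homogeneity of ${\cal H}_{j-1}$, whose norm is again invariant.

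The tachyon field $\Psi(x)$ takes its values in ${\cal H}_j$. With $D_\mu=\partial_\mu-ieA_\mu$ and any constant $\kappa\ge4$, the Lagrangian is
\begin{equation}\label{L}
{\cal L}=-\langle D_\mu\Psi,D^\mu\Psi\rangle+M^2\|\Psi\|^2+\kappa\,\|Q^\mu D_\mu\Psi\|^2-\tfrac14F_{\mu\nu}F^{\mu\nu}.
\end{equation}
It is real, local, and manifestly Poincar\'e and gauge invariant. No subsidiary condition is imposed on $\Psi$.

A free plane wave $e^{ip\cdot x}f$, with $p$ real and $f\in{\cal H}_j$, must satisfy $K(p)f=0$, where
\begin{equation}\label{K}
K(p)=p^2-M^2-\kappa\,Q_p^\dagger Q_p,\qquad Q_p=p_\mu Q^\mu .
\end{equation}
For timelike $p$, the operator $Q_p^\dagger Q_p$ is elliptic on $\Sigma$. For null $p$, a Lorentz transformation makes $n(z,1)\cdot p$ constant, and the operator becomes a multiple of the flat Laplacian. In both cases it is essentially self--adjoint and $K(p)\le-M^2$. There are therefore no timelike or null solutions.

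For spacelike $p$, take $p=\sqrt{p^2}\,e_3$, so that $n\cdot p=\sqrt{p^2}\,y$. Fourier transform in $r$, with $-i\partial_r\to\lambda$. Then
\begin{equation}\label{T}
Q_p=i\sqrt{p^2}\;|y|^{i\rho}\,T_j\,|y|^{-i\rho},\qquad T_j=\Theta+\lambda y-\nu ,
\end{equation}
where $\nu=j-\frac12$, and $\Theta=y\partial_y+\frac12$ is antihermitian. Since $[\Theta,y]=y$,
\begin{align}
T_j^\dagger T_j&=-\Theta^2+\lambda^2y^2-2j\lambda y+\nu^2,\label{TT}\\
T_jT_j^\dagger&=-\Theta^2+\lambda^2y^2-2(j-1)\lambda y+\nu^2=T_{j-1}^\dagger T_{j-1}+2j-2.\label{TT2}
\end{align}
On each half plane, conjugation by $|y|$ turns (\ref{TT}) into the Landau Hamiltonian of the hyperbolic plane,
\begin{equation}\label{Maass}
-y^2(\partial_r^2+\partial_y^2)+2ij\,y\,\partial_r+j(j-1),
\end{equation}
and (\ref{TT2}) into one of the same type. Such operators are essentially self--adjoint on smooth functions of compact support \cite{Roe}. No boundary condition is needed at $y=0$, and $K(p)$ has a unique self--adjoint closure.

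For $j\ge\frac32$, the last form of (\ref{TT2}) gives $T_jT_j^\dagger\ge1$. For $j=1$, the middle form gives $T_1T_1^\dagger\ge\frac14$. The operators $T_j^\dagger T_j$ and $T_jT_j^\dagger$ have the same non zero spectrum, so $Q_p^\dagger Q_p\ge p^2/4$ on the orthogonal complement of its kernel. Let $\Pi_p$ be the orthogonal projector on that kernel. Because $\kappa\ge4$, we have $K(p)\le-M^2$ on the complement, and the propagator is
\begin{equation}\label{G}
G(p)=K(p)^{-1}=\frac{\Pi_p}{p^2-M^2}+G_\perp(p),\qquad \|G_\perp(p)\|\le M^{-2}.
\end{equation}
This holds for all real $p$ off the mass shell, with $\Pi_p=0$ when $p^2\le0$. It is exactly covariant, and its only pole has a positive residue.

We call a frame in which $p=Me_3$ a standard frame. By (\ref{T}), the square integrable solutions of $Q_pf=0$ have there the Fourier transforms
\begin{equation}\label{ker}
\hat f(\lambda,y)=c(\lambda)\,|2\lambda|^{\frac12-i\rho}\,\Phi(2\lambda y),\qquad
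\Phi(v)=\frac{\theta(v)\,v^\beta e^{-v/2}}{\sqrt{\Gamma(2j-1)}},
\end{equation}
with $\|f\|^2=\int|c|^2d\lambda$. Thus $f$ is $|y|^\beta$ times a function holomorphic in the upper half plane (from $\lambda>0$) and in the lower one (from $\lambda<0$). The factor $|n\cdot p|^\beta$ is invariant under the little group $SL(2,\mathbb R)$, so by (\ref{hom}) the holomorphic factor has weight $2j$. This is the holomorphic realization of $D_j^+\oplus D_j^-$ \cite{Barg}.

Rotations about $e_3$ act on the holomorphic factor through $-\frac i2[(1+z^2)\partial_z+2jz]$. On $c(\lambda)$, for $\lambda>0$, this operator becomes
\begin{equation}\label{Lop}
L=\tfrac12\bigl(\lambda-\partial_\lambda\lambda\partial_\lambda+\nu^2/\lambda\bigr).
\end{equation}
Its eigenvalues $j+m$, with $m=0,1,\dots$, are the absolute values of the helicity. Its normalized eigenfunctions are the real Laguerre functions
\begin{equation}\label{em}
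c_m(\lambda)\propto\lambda^{j-\frac12}e^{-\lambda}L_m^{(2j-1)}(2\lambda).
\end{equation}
The same formulae, with $|\lambda|$, hold for $\lambda<0$.

We have shown that {\it the free solutions with real momentum are exactly tachyons with $p^2=M^2$, of positive norm, with each of the helicities $\pm j,\pm(j+1),\dots$ occurring once.}

The one--particle space consists of the functions $p\mapsto f(p)\in\ker Q_p$ which are square integrable for $d^4p\,\delta(p^2-M^2)/(2\pi)^3$. The Poincar\'e group acts unitarily on it. On its Fock space, the free field is
\begin{equation}
\Psi(x)=\int\frac{d^4p}{(2\pi)^3}\,\delta(p^2-M^2)\sum_h f_h(p)\,a_h(p)\,e^{ip\cdot x},
\end{equation}
where the $f_h(p)$ are an orthonormal basis of $\ker Q_p$. As in \cite{AS}, annihilation operators are assigned to the whole hyperboloid. The field is then covariant and the vacuum invariant. Both signs of the energy occur, as they must in any spacelike representation of the Poincar\'e group.

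\section{Perturbative QTD}

Put $Z^{\mu\nu}=\eta^{\mu\nu}-\kappa Q^{\mu\dagger}Q^\nu$. The vertices of (\ref{L}), for tachyon momenta $q\to q'$, are
\begin{equation}\label{V}
V_1(q',q;\epsilon)=e\,(q'_\mu\epsilon_\nu+\epsilon_\mu q_\nu)Z^{\mu\nu},\qquad
V_2(\epsilon,\epsilon')=-e^2(\epsilon_\mu\epsilon'_\nu+\epsilon'_\mu\epsilon_\nu)Z^{\mu\nu}.
\end{equation}
Let $f$ and $f'$ be helicity states of momenta $p$ and $p'$. The tree amplitude with $N$ photons, real or virtual, is the sum of the chains
\begin{equation}\label{chain}
\langle f',\,V\,G\,V\cdots G\,Vf\rangle
\end{equation}
over all ways of attaching the photons.

Each propagator contains an infinite spin sum, so the existence of (\ref{chain}) has to be proved. For spacelike $q$, let $C_q$ be the circle $n\cdot q=0$ on $\Sigma$. By (\ref{Q}), $K(q)$ is elliptic away from $C_q$. The state $f$ is singular on $C_p$, and the vertices are differential operators which can take it out of $L^2$.

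An ordering of the photons gives momenta $q_0=p,\,q_1,\dots,q_N=p'$ along the line. Call the momenta {\it generic} if, for every ordering, $q_i^2\ne M^2$ for $0<i<N$, and the Gram determinant of any one, two or three of the $q_i$ is non zero. Two of the circles then meet transversally or not at all, since tangency would put a null vector orthogonal to both momenta in their span. No three have a common point, since the vector orthogonal to the three momenta is not null.

For $N\ge2$ the excluded momenta have measure zero. Indeed, for almost all photon momenta the two mass shell conditions confine $p$ to a non degenerate quadric in a hyperplane. After using $p^2=M^2$, each excluded set is given by a non zero polynomial on that hyperplane, of degree at most two, whose quadratic part has rank at most two. Such a polynomial is not a multiple of the equation of the quadric.

\medskip
{\it At generic momenta every chain (\ref{chain}) is finite, and their sum vanishes when any polarization is replaced by the corresponding photon momentum.}
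\medskip

We use the following properties of wave front sets \cite{Hor}. Differential operators do not enlarge $\WF(u)$, and they preserve it in directions where they are elliptic. If $\WF(u)$ and $\WF(v)$ are disjoint, then $\langle u,v\rangle$ is defined by continuity and permits integration by parts.

Let ${\cal N}_q$ be the set of non zero covectors normal to $C_q$. Call a distribution $u$ {\it admissible} for $q$ if $\WF(u)$ avoids ${\cal N}_q$. For $q^2\neq0,M^2$, we first show that $G(q)$ extends to admissible $u$, with
\begin{gather}
K(q)G(q)u=G(q)K(q)u=u,\label{inv}\\
\WF(G(q)u)\subset\WF(u)\cup{\cal N}_q\cup\{\text{covectors over }C_q\cap\operatorname{sing\,supp}u\}.\label{WF}
\end{gather}
For timelike $q$ there is no circle, and this is elliptic regularity.

For spacelike $q$, let $J$ generate a rotation in the little group. It commutes with $G$, and on $C_q$ it is elliptic except along ${\cal N}_q$. If $\psi$ is smooth, then $G\psi$ is smooth off $C_q$, and $\|J^lG\psi\|\le\|G\|\,\|J^l\psi\|$ for all $l$. Hence $\WF(G\psi)\subset{\cal N}_q$, with bounds continuous in $\psi$. We may therefore define $\langle\psi,Gu\rangle=\langle G\psi,u\rangle$, and (\ref{inv}) follows by integration by parts.

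Off $C_q$, (\ref{WF}) follows from (\ref{inv}) and ellipticity. Now take a point of $C_q$ near which $u$ is smooth. By subtracting a smooth function, we may suppose that $u$ vanishes near it. On a half plane, $G(q)$ is conjugate to a multiple of the resolvent of (\ref{Maass}) at the value $\varepsilon=(q^2-M^2)/\kappa q^2<\frac14$. The kernel of that resolvent, for the hyperbolic measure, is \cite{Fay}
$$\text{const}\cdot e^{-2ij\arg(z-\bar z')}\,\zeta^\tau\,{}_2F_1(\tau+j,\tau-j;2\tau;\zeta),\qquad \zeta=\frac{4yy'}{|z-\bar z'|^2},$$
with $\tau=\frac12+\sqrt{\nu^2-\varepsilon}>\frac12$. For $z\ne z'$, the kernel of $G$ is thus $|y|^{\tau-1+i\rho}|y'|^{\tau-1-i\rho}$ times a function smooth up to the boundary. The point at infinity is covered by a rotation. Pairing in $z'$ with the admissible $u$ shows that, near our point and on each side of $C_q$, $Gu$ is $|y|^{\tau-1+i\rho}$ times a smooth function. Its wave front set there lies in ${\cal N}_q$, which proves (\ref{WF}).

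Now read (\ref{chain}) from the right. The state $f$ solves $K(p)f=0$ and is an eigenvector of a rotation, so $\WF(f)\subset{\cal N}_p$. By induction and (\ref{WF}), the wave front set at each stage lies in the conormals of the circles already met, together with the covectors over their pairwise intersections. The next circle is transverse to those circles and misses their intersections. The distribution is therefore admissible for the next propagator, and at the last step it can be paired with $f'$. This proves finiteness.

For the Ward identity, (\ref{V}) gives
$$V_1(q+k,q;k)=e\,[K(q+k)-K(q)],\qquad V_2(\epsilon,k)=e\,[V_1(q',q;\epsilon)-V_1(q'+k,q+k;\epsilon)].$$
Take a chain without the photon $k$, and insert that photon in all possible ways. By (\ref{inv}), an insertion in a propagator or a vertex $X$ replaces it by $e(X-X_k)$, where $X_k$ has its momenta shifted by $k$. All factors to its left are also shifted. (For a vertex $V_2$ there is no insertion, and $X=X_k$.) These terms telescope to $e$ times the unshifted chain minus $e$ times the fully shifted one. Since $K(p)f=K(p')f'=0$, the insertions on the two external legs give the same two terms with opposite signs. The sum is zero.

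\section{Photon Emission without a Cut--off}

In the amplitude with one photon, each term containing $\kappa$ has a factor $Q_pf$ or $Q_{p'}f'$, and so vanishes. For emission, $p'=p-k$, there remains
\begin{equation}\label{amp}
{\cal M}=e\,\epsilon^*\!\cdot(p+p')\,\langle f',f\rangle .
\end{equation}
This is an ordinary scalar product, and it extends by continuity to real photons, for which $k^2=p\cdot k=0$.

Let $\ell$ be the proper length along the tachyon's path, so that $dx^\mu/d\ell=p^\mu/M$. The golden rule gives the emission probability per unit proper length as
\begin{equation}\label{gold}
R=\frac1{2M}\int\frac{d^3k}{(2\pi)^2\,2\omega}\,\delta(2p\cdot k)\sum|{\cal M}|^2
=\frac1{32\pi^2M^2}\int_0^\infty\! d\omega\int_0^{2\pi}\! d\phi\,\sum|{\cal M}|^2 .
\end{equation}
The sum is over final spins and polarizations. The last form holds in a standard frame, where $k=\omega(1,\cos\phi,\sin\phi,0)$. The little group acts transitively on this cone, so an invariant rate must include all of it, whatever the sign of the final energy.

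Take $\phi=0$ and put $a=\omega/M$. Then $n\cdot p'=M(y+a)$, and the final states are those of (\ref{ker}) with $y$ replaced by $y+a$. The variable $\lambda$ is conserved, and projection on the final states is the multiplication
\begin{equation}\label{F}
c(\lambda)\to F(a\lambda)\,c(\lambda),\qquad F(s)=\int dv\,\overline{\Phi(v+2s)}\,\Phi(v).
\end{equation}
This is the tachyon's form factor. It satisfies $F(0)=1$ and $F(-s)=\overline{F(s)}$, and it decays exponentially. The two signs of $\lambda$ do not mix and give the same results, so we take $\lambda>0$.

The Fourier transform of $\Phi$ is a Gamma integral, and Parseval's formula gives
\begin{gather}
F(s)=\int d\sigma\,w(\sigma)\,e^{-is\sigma},\qquad w(\sigma)=C(j,\rho)\,\frac{e^{2\rho\arctan\sigma}}{(1+\sigma^2)^{j}},\label{w}\\
C(j,\rho)=\frac{4^{j-1}|\Gamma(j+i\rho)|^2}{\pi\,\Gamma(2j-1)}.\nonumber
\end{gather}
Write $I_l=\int_0^\infty s^l|F|^2ds$. The function $w$ has unit integral, and $w^2$ has the same form as $w$ with $j$ and $\rho$ doubled. Hence
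\begin{equation}\label{I0}
I_0=\pi\int w^2d\sigma=\frac{\pi\,C(j,\rho)^2}{C(2j,2\rho)} .
\end{equation}

The polarization sum of $|e\,\epsilon^*\!\cdot(p+p')|^2$ is $4e^2M^2$. Emission at the azimuth $\phi$ is obtained by rotating the initial state. For a normalized state $\sum_m b_mc_m$, the integral over $\phi$ then removes the cross terms, and
\begin{equation}\label{Rint}
R=\alpha M\sum_m|b_m|^2\int_0^\infty\! da\int_0^\infty\! d\lambda\,|F(a\lambda)|^2c_m(\lambda)^2
=\alpha MI_0\sum_m|b_m|^2\langle\lambda^{-1}\rangle_m .
\end{equation}
The Appendix shows that the averages in the state $c_m$ are
\begin{equation}\label{mom}
\langle\lambda^{-1}\rangle_m=\frac2{2j-1},\qquad \langle\lambda^{-2}\rangle_m=\frac{2(j+m)}{j(j-1)(2j-1)},
\end{equation}
the second being infinite for $j=1$. The first does not depend on $m$. Therefore {\it the emission rate is finite, and is the same for every momentum and every spin state:}
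\begin{equation}\label{rate}
R=\frac{2\alpha MI_0}{2j-1}=\alpha M\,\frac{\Gamma(4j-1)\,|\Gamma(j+i\rho)|^4}{2\,\Gamma(2j)\,\Gamma(2j-1)\,|\Gamma(2j+2i\rho)|^2}.
\end{equation}

In a frame where the tachyon has energy $E>0$, the rate per unit time is $RM/E$, and the photon energy is $a|\vec p\,|$. As $a\to0$, the spectrum in (\ref{Rint}) becomes $\alpha M^2/(|\vec p\,|E)$ per unit time and photon energy. This is eq.~(4.1) of \cite{FG}. At large $a$, however, the spectrum of a helicity state falls as $a^{-2j}$, because $c_m^2\sim\lambda^{2j-1}$ at small $\lambda$. For $j=1$ and $\rho=0$, the total rate per unit time is $\alpha M^2/E$, which is the covariant counterpart of the cut--off result $\alpha M^2/|\vec p\,|$.

\section{Kinematics and the Allowed Spins}

We now set aside the Lagrangian, and consider any tachyon whose spin is an irreducible unitary representation $U$ of $SL(2,\mathbb R)$. The final tachyon has the same mass, and may carry any unitary spin representation. The emission amplitude ${\cal M}(p,k)$ maps the initial spin space to the space of final spins and polarizations. We assume only that it is Lorentz covariant, non zero, and closed with dense domain. The rate is (\ref{gold}), with $\|{\cal M}f\|=\infty$ when $f$ is outside the domain.

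In a standard frame, fix $k_0=M(1,1,0,0)$ and put $B={\cal M}(p,k_0)^\dagger{\cal M}(p,k_0)$. For $g$ in the little group, covariance gives
\begin{equation}\label{cov}
\|{\cal M}(p,gk_0)f\|=\|B^{1/2}U(g)^{-1}f\| .
\end{equation}
The stabilizer of $k_0$ consists of the null rotations $\pm g_t$, where $g_t$ acts as $z\to z+t$. Hence $B$ commutes with $U(g_t)$. The measure $d\omega\,d\phi$ on the cone is invariant, so Haar measure on $SL(2,\mathbb R)$ is proportional to $d\omega\,d\phi\,dt$.

\medskip
A) The rate

\smallskip
{\it If, for one state $f\ne0$, the rate of emission of photons above some fixed energy is finite, then $U=D_j^\pm$ with $j\ge1$.}
\smallskip

For trivial $U$ the integrand of (\ref{gold}) is a positive constant, and the integral diverges. For any other $U$, the generator of $U(g_t)$ has absolutely continuous spectrum \cite{LN}. The vectors $u$ whose spectral density is bounded are then dense. For such a vector, Plancherel's theorem and the Schwarz inequality give
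\begin{equation}\label{Pl}
\int dt\,|\langle u,U(g_t)\psi\rangle|^2\le C_u\|\psi\|^2\qquad\text{for all }\psi .
\end{equation}
Put $B_1=\min(B,1)$, and choose $u$ so that $v=B_1^{1/2}u\ne0$. For each $k$ on the cone, let $g_k$ carry $k_0$ to $k$. Since $B_1$ commutes with $U(g_t)$, (\ref{Pl}) gives
$$\int dg\,|\langle v,U(g)^{-1}f\rangle|^2\le\text{const}\int d\omega\,d\phi\,\|B_1^{1/2}U(g_k)^{-1}f\|^2 .$$
The soft part of the last integral is finite because $B_1\le1$. The hard part is finite by (\ref{cov}) and the hypothesis, because $B_1\le B$.

Thus $U$ has a non zero, square integrable matrix element. The only irreducible unitary representations of $SL(2,\mathbb R)$ with this property are the $D_j^\pm$ with $j\ge1$ \cite{Barg}.

\medskip
B) The energy loss

\smallskip
{\it If, for one state $f\ne0$, the mean energy radiated per unit length is finite, then $U=D_j^\pm$ with $j\ge\frac32$.}
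\smallskip

The hypothesis is independent of the frame, since the photon energies in two given frames have a bounded ratio. It implies the hypothesis of A, so only $D_1^\pm$ remains to be excluded.

In the realization (\ref{ker}), $U(g_t)$ is multiplication by $e^{-it\lambda}$ and has simple spectrum. Hence $B$ is multiplication by a function $b(\lambda)\ge0$, which is not zero almost everywhere. The boost taking $k_0$ to $ak_0$ replaces it by $b(a\lambda)$. As in (\ref{Rint}), the radiated energy is proportional to
$$\int_0^\infty s\,b(s)\,ds\ \sum_m|b_m|^2\langle\lambda^{-2}\rangle_m .$$
For $j=1$ this is infinite in every state, by (\ref{mom}).

\medskip
Scalar tachyons, tachyons of lowest helicity $\frac12$, and tachyons of continuous spin are therefore excluded, whatever form factor they are given. The helicity of the photon was not used, so the same restrictions apply to the emission of gravitons.

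\section{From Ehrenfest's Theorem to the Tachyon's Range}

We return to (\ref{L}), with $j\ge\frac32$, and follow a tachyon through many emissions. We work in the usual kinetic approximation, in which each emission is governed by (\ref{amp}) and the emitted photons escape. Recoil and the change of spin are kept exactly.

Let $S^\mu$ be the Pauli--Lubanski vector divided by $\pm M$, with the sign chosen on each of $D_j^\pm$ to make it future directed. In a standard frame,
\begin{equation}\label{S}
S^0=L,\qquad S^0-S^1=\lambda,\qquad S^3=0 .
\end{equation}
The second relation holds because $S^0-S^1$ generates the null rotations $g_t$; its normalization is fixed by $\langle\lambda\rangle_0=j$. For any initial spin state with finite $\langle L\rangle$, we shall show that {\it the mean momentum and spin obey the closed equations}
\begin{equation}\label{Ehr}
\frac{d\langle p^\mu\rangle}{d\ell}=-\chi M\langle S^\mu\rangle,\qquad
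\frac{d\langle S^\mu\rangle}{d\ell}=-j(j-1)\frac{\chi}{M}\langle p^\mu\rangle+\gamma\,\langle S^\mu\rangle,
\end{equation}
{\it where}
\begin{equation}\label{coef}
\chi=\frac{\alpha M\,(2j-1)}{2(j-1)(j^2+\rho^2)},\qquad \gamma=\frac R{2(j-1)} .
\end{equation}

Two integrals from the Appendix are needed. With $\tilde I_l=\int_0^\infty s^l|F'|^2ds$, they are
\begin{equation}\label{I1}
I_1=\frac{j(2j-1)^2}{4(j^2+\rho^2)},\qquad I_2+\tilde I_2=jI_0 .
\end{equation}

Consider a tachyon of definite momentum. A four--vector is determined by its components $0$ and $3$ in all the standard frames, so it is enough to check these two. They are invariant under rotation about $e_3$. The integral over $\phi$ again removes cross terms, and we may take the state to be $c_m$.

An emission changes $p^0$ by $-Ma$ and leaves $p^3$ unchanged. Inserting this weight in (\ref{Rint}) gives
$$\frac{d\langle p^0\rangle}{d\ell}=-\alpha M^2I_1\langle\lambda^{-2}\rangle_m=-\chi M(j+m),$$
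which proves the first equation.

The final state is $F(a\lambda)c_m$, carried to the momentum $p'$ by the Lorentz transformation $z\to z-ia$. The action of this transformation on vectors is read from $n^\mu(z-ia,1)$. By (\ref{S}), the final spin components are represented on $F(a\lambda)c_m$ by
$$S'^{\,0}=L+\tfrac12a^2\lambda,\qquad S'^{\,3}=-a\lambda .$$
The second of these gives
$$\frac{d\langle S^3\rangle}{d\ell}=-\alpha MI_1\langle\lambda^{-1}\rangle_m=-j(j-1)\chi .$$
For the first, $c_m$ is a real eigenfunction of (\ref{Lop}), and an integration by parts yields
$$\langle Fc_m,LFc_m\rangle=(j+m)\|Fc_m\|^2+\tfrac12a^2\!\int d\lambda\,\lambda\,|F'(a\lambda)|^2c_m^2 .$$
After integration over $a$, the term with $j+m$ cancels against the loss of the initial state. What remains is
$$\frac{d\langle S^0\rangle}{d\ell}=\tfrac12\alpha M(I_2+\tilde I_2)\langle\lambda^{-2}\rangle_m=\gamma\,(j+m).$$

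Each emission therefore acts on the pair $(\langle p\rangle,\langle S\rangle)$ by the same constant $2\times2$ matrix, and the means stay finite. Since $R$ does not depend on the state, the number of emissions in a length $\ell$ has a Poisson distribution. Averaging over it proves (\ref{Ehr}) for all $\ell$.

For a tachyon of helicity $h$ one has $\langle S^0\rangle=|h||\vec p\,|/M$. Its energy loss per unit distance $X$ is then
\begin{equation}
-\frac{dE}{dX}=\chi M|h| ,
\end{equation}
at every energy. For the lowest allowed spin, $j=|h|=\frac32$, and $\rho=0$, this is $\frac43\alpha M^2$.

Put $\Omega^2=\frac14\gamma^2+j(j-1)\chi^2$. For initial energy $E>0$ and helicity $h$, the solution of (\ref{Ehr}) is
\begin{equation}
\langle p^0\rangle=e^{\gamma\ell/2}\Bigl[E\cosh\Omega\ell-\bigl(\tfrac12\gamma E+\chi|h||\vec p\,|\bigr)\frac{\sinh\Omega\ell}\Omega\Bigr].
\end{equation}
Since $\Omega<\frac12\gamma+j\chi$ and $|\vec p\,|>E$, the mean energy passes through zero at a finite proper length. For $\rho=0$ and large $j$, Stirling's formula gives $\gamma/(j\chi)=O(j^{-1/2})$. In that limit (\ref{Ehr}) describes hyperbolic motion, of the kind found classically by Jones \cite{Jones}.

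The applications in \cite{FG} require a tachyon to keep its energy over long distances, and rest on a conjectured reabsorption of its photons. Here the mean distance to the first emission is $|\vec p\,|/(MR)$. For $j=\frac32$, (\ref{rate}) reads
\begin{equation}
R=\frac{3\pi\alpha M}{32}\,\frac{1+4\rho^2}{1+\rho^2}\,\frac{\tanh\pi\rho}\rho .
\end{equation}
The distance thus grows linearly with $|\rho|$ at fixed charge and mass. The values needed for astrophysics are extreme, however. For the parameters of \cite{FG}, $M=10^7$ GeV and $E=10^3M$, the distance is about $3\times10^{-16}$ cm at $\rho=0$. It reaches $10^4$ light years only for $|\rho|$ above $10^{37}$.

\section{Summary}

The Lagrangian (\ref{L}) describes charged tachyons without the indefinite metric, the Lorentz violation, or the emission cut--off of the original QTD. Its tree amplitudes exist at generic momenta and are gauge invariant, and its emission rate and radiation reaction are explicit. The spins which it provides are exactly those for which any covariant theory of positive norm can have a finite rate.

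The following questions are not settled here.

1) Loops. We have not defined them, and we make no claim of unitarity to all orders. For scalar tachyons there are known obstructions \cite{JTW,Jod}. The reabsorption of a photon by the tachyon which emitted it belongs to this question.

2) Stability and causality. Solutions with complex momenta are discarded, as in \cite{FG}, and the field is not micro--causal. Exact invariance brings in negative energies, and the vacuum is not a state of lowest energy.

3) Astrophysics. We have not examined the production of these tachyons, or the observational limits on $M$ and $\rho$.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

To obtain (\ref{mom}), put $x=2\lambda$ in (\ref{em}), and use
$$L_m^{(2j-1)}=\sum_{i\le m}L_i^{(2j-2)}=\sum_{i\le m}(m-i+1)L_i^{(2j-3)},$$
together with $\int_0^\infty x^be^{-x}L_i^{(b)}L_l^{(b)}dx=\delta_{il}\,\Gamma(i+b+1)/i!$ for $b>-1$. This gives
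\begin{align*}
\langle x^{-1}\rangle_m&=\frac{m!}{\Gamma(m+2j)}\sum_{i\le m}\frac{\Gamma(i+2j-1)}{i!}=\frac1{2j-1},\\
\langle x^{-2}\rangle_m&=\frac{m!}{\Gamma(m+2j)}\sum_{i\le m}(m-i+1)^2\,\frac{\Gamma(i+2j-2)}{i!}=\frac{j+m}{2j(j-1)(2j-1)} .
\end{align*}
The two sums are the coefficients of $t^m$ in $\Gamma(2j-1)(1-t)^{-2j}$ and in $\Gamma(2j-2)(1+t)(1-t)^{-2j-1}$. The second line requires $j>1$. For $j=1$, $c_m^2$ vanishes only linearly at $\lambda=0$, and $\langle\lambda^{-2}\rangle_m$ diverges.

To obtain (\ref{I1}), note from (\ref{w}) that $(1+\sigma^2)w'=2(\rho-j\sigma)w$. The Fourier transform of this equation is
\begin{equation}\label{ode}
sF''=(2j-2)F'+(s+2i\rho)F .
\end{equation}
By (\ref{F}), $F$ and $F'$ decay exponentially, and $F'$ grows at most logarithmically as $s\to0$. Write $\bar FF'=Y+iW$, so that $Y=\frac12(|F|^2)'$. Then (\ref{ode}) gives
\begin{align*}
(s^2W)'&=2j\,sW+2\rho\,s|F|^2,\\
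(s^2|F'|^2)'&=2(2j-1)\,s|F'|^2+2s^2Y+4\rho\,sW,\\
(s^lY)'&=(l+2j-2)\,s^{l-1}Y+s^l\bigl(|F|^2+|F'|^2\bigr),\qquad l=1,2 .
\end{align*}
Integrate these over $s>0$. The left sides give zero, while $\int Y=-\frac12$, $\int sY=-\frac12I_0$ and $\int s^2Y=-I_1$. The first line gives $\int sW=-\rho I_1/j$, and the others then give
$$(2j-1)\,\tilde I_1=\Bigl(1+\frac{2\rho^2}j\Bigr)I_1,\qquad I_1+\tilde I_1=j-\tfrac12,\qquad I_2+\tilde I_2=jI_0 .$$
Eliminating $\tilde I_1$ yields (\ref{I1}).

\begin{thebibliography}{99}
\bibitem{FG} H.M. Fried and Y. Gabellini, ``Quantum Tachyon Dynamics'', arXiv:hep-th/0505272; see also arXiv:0709.0414.
\bibitem{indef} U.D. Jentschura and B.J. Wundt, Eur. Phys. J. C{\bf72}, 1894 (2012); C. Schwartz, arXiv:1603.01294.
\bibitem{Rem} J. Rembieli\'nski, arXiv:hep-th/9607232.
\bibitem{AS} M.E. Arons and E.C.G. Sudarshan, Phys. Rev. {\bf173}, 1622 (1968); J. Dhar and E.C.G. Sudarshan, Phys. Rev. {\bf174}, 1808 (1968).
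\bibitem{Pac} J. Paczos, K. D\c{e}bski, S. Cedrowski, S. Charzy\'nski, K. Turzy\'nski, A. Ekert and A. Dragan, arXiv:2308.00450.
\bibitem{Jod} K. Jod\l owski, Phys. Rev. D{\bf110}, 115042 (2024); arXiv:2602.20474.
\bibitem{Mro} S. Mr\'owczy\'nski, Lett. Nuovo Cim. {\bf36}, 340 (1983).
\bibitem{Jones} F.C. Jones, Phys. Rev. D{\bf6}, 2727 (1972).
\bibitem{Fai} M.I. Faingol'd, Theor. Math. Phys. {\bf47}, 538 (1981).
\bibitem{Per} V.F. Perepelitsa, arXiv:1407.3245 and arXiv:1502.06551.
\bibitem{Wig} E.P. Wigner, Ann. Math. {\bf40}, 149 (1939).
\bibitem{Barg} V. Bargmann, Ann. Math. {\bf48}, 568 (1947); A.W. Knapp, ``Representation Theory of Semisimple Groups'', Princeton University Press, 1986.
\bibitem{Maj} E. Majorana, Nuovo Cim. {\bf9}, 335 (1932); I.M. Gel'fand and A.M. Yaglom, Zh. Eksp. Teor. Fiz. {\bf18}, 703 (1948).
\bibitem{ST} A. Sciarrino and M. Toller, J. Math. Phys. {\bf8}, 1252 (1967); N. Mukunda, J. Math. Phys. {\bf9}, 50 (1968).
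\bibitem{Riv} V.O. Rivelles, arXiv:1807.01812.
\bibitem{GGV} I.M. Gel'fand, M.I. Graev and N.Ya. Vilenkin, ``Generalized Functions'', Vol.~5, Academic Press, 1966.
\bibitem{Roe} W. Roelcke, Math. Ann. {\bf167}, 292 (1966). For the Landau levels, see A. Comtet, Ann. Phys. {\bf173}, 185 (1987).
\bibitem{Hor} L. H\"ormander, ``The Analysis of Linear Partial Differential Operators'', Springer, Vol.~I, Chapter 8, and Vol.~III, Section 18.1.
\bibitem{Fay} J. Elstrodt, Math. Ann. {\bf203}, 295 (1973); J.D. Fay, J. reine angew. Math. {\bf293/294}, 143 (1977).
\bibitem{LN} G. Lindblad and B. Nagel, Ann. Inst. H. Poincar\'e A{\bf13}, 27 (1970).
\bibitem{JTW} D.G. Boulware, Phys. Rev. D{\bf1}, 2426 (1970); T. Jacobson, N.C. Tsamis and R.P. Woodard, Phys. Rev. D{\bf38}, 1823 (1988).
\end{thebibliography}
\end{document}
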